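\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=.9in]{geometry}

\newcommand{\Z}{\mathbb Z}
\newcommand{\cN}{\mathcal N}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\vep}{\varepsilon}
\newcommand{\0}{\mathbf 0}
\newcommand{\1}{\mathbf 1}
\newcommand{\VM}{\mathrm{vm}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Founder control for the $q$-voter model and other voter model perturbations in two or more dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

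\begin{document}
\maketitle

\begin{abstract}
In the $q$-voter model a site changes type at rate $f^q$, where $f$ is the fraction of its neighbours that disagree with it. Cox and Perkins predicted that for $q>1$ the initial state decides which type prevails. We prove an asymptotic form of this prediction on the infinite lattice, with no bound on the time horizon. For every $d\ge2$, every neighbourhood and every initial density $\theta<1/2$, the density at all large times is at most $\delta(q)$, where $\delta(q)\to0$ as $q\downarrow1$. On all large tori the initial minority wins with probability at most $\delta(q)$. Analogous results hold for the symmetric Lotka--Volterra, affine and geometric voter models. For each fixed $q>1$ and large neighbourhoods, the density is eventually exponentially small in the size of the neighbourhood. We do not show that these error terms can be replaced by $0$.

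Two further statements hold exactly, for all $q>1$ and all neighbourhoods: finite sets of $1$'s die out, and no nontrivial law attracts two different Bernoulli measures. The proofs rest on a construction of the process from monotone self-dual Boolean functions. It replaces the usual comparison with oriented percolation, which is unavailable because fronts have zero speed.
\end{abstract}

\tableofcontents

\section{Introduction and main results}

\subsection{The $q$-voter model}

As in \cite{CP}, a \emph{neighbourhood} is a finite symmetric set $\cN\subset\Z^d\setminus\{0\}$ that generates $\Z^d$ and whose uniform law has covariance a multiple of the identity. Put $n=|\cN|$ and $\bar\cN=\cN\cup\{0\}$. For $\xi\in\{0,1\}^{\Z^d}$ let
\[
k(x,\xi)=\#\{y\in\cN:\xi(x+y)\neq\xi(x)\}.
\]
The \emph{$q$-voter model} $\xi_t$ is the spin system in which $x$ flips at rate $(k(x,\xi)/n)^q$. We identify a configuration with its set of $1$'s and write $|\xi|$ for the size of that set. The constant states $\0$ and $\1$ are traps. Under $P_\theta$ the initial spins are independent and equal $1$ with probability $\theta$.

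The case $q=1$ is the voter model, for which $P_\theta(\xi_t(0)=1)=\theta$ at all times. For $q<1$ close to $1$, $n\le8$ and $d=2,3,4$, Cox and Perkins \cite[Theorem 1.1]{CP} proved a complete convergence theorem. In particular the density tends to $1/2$ for every $\theta\in(0,1)$.

This paper is about $q>1$. That is the regime of the language competition model of Abrams and Strogatz \cite{AS}, who estimated $q\approx1.3$. Here the locally common type is favoured and one expects \emph{founder control}: the initial majority should drive out the other type. Cox and Perkins make this prediction in \cite[Section 1.1]{CP}, and point out that no method was known for it even when $q$ is near $1$, in any dimension $d\ge2$. The same question arises for the symmetric Lotka--Volterra model of Neuhauser and Pacala \cite{NP} with strong interspecific competition.

Earlier results on this side of the voter point restrict either the time or the volume. On bounded intervals of rescaled time there is a reaction diffusion limit for $d\ge3$ \cite{CDP}, and a subcritical super-Brownian limit for $d=2$ \cite[Remark 1.12]{CP}. On a longer, but still bounded, rescaled time interval, Lotka--Volterra interfaces in $d\ge3$ move by mean curvature \cite{HD,HL}. The closest result is that of Agarwal, Simper and Durrett \cite{ASD}. They show that the minority dies out on a three-dimensional torus of volume $v$ when $q-1\sim Cv^{-a}$ with $2/3<a<1$. Such a torus is small enough for the density to be spatially constant.

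On $\Z^d$ the initial state contains arbitrarily large islands of the minority. The standard way to deal with them, as in \cite{CDP}, is to show that the majority invades at a positive speed and then compare with oriented percolation. Here the two types are symmetric, so the limiting travelling wave does not move. Fontes, Schonmann and Sidoravicius \cite{FSS} and Morris \cite{M} overcame the same difficulty for zero-temperature Glauber dynamics, using the fact that a rectangle of one type surrounded by the other cannot grow. In the $q$-voter model every island can grow.

\subsection{Founder control for the $q$-voter model}

We state the results for $\theta<1/2$. The case $\theta>1/2$ follows by exchanging the types.

\begin{theorem}\label{t:main}
Let $d\ge2$, let $\cN$ be any neighbourhood, and let $\theta<1/2$. Set
\[
\delta(q)=\exp\Big\{-\Big(\log\frac1{q-1}\Big)^{1/4}\Big\}.
\]
There is a $q_c>1$ such that the following hold for $1<q<q_c$.
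\begin{itemize}
\item[(a)] On $\Z^d$, $P_\theta(\xi_t(0)=1)\le\delta(q)$ for all $t\ge(q-1)^{-2}$.
\item[(b)] On every torus $(\Z/L\Z)^d$ with $L\ge(q-1)^{-1}$, the process is absorbed at $\0$ with $P_\theta$-probability at least $1-\delta(q)$.
\end{itemize}
\end{theorem}

Consider, for instance, the nearest neighbour model on $\Z^2$ with $0<\theta<1/2$. Together with \cite{CP}, the theorem shows that $\limsup_{t\to\infty}P_\theta(\xi_t(0)=1)$ equals $1/2$ just below $q=1$, equals $\theta$ at $q=1$, and tends to $0$ as $q\downarrow1$.

If the neighbourhood is large, $q$ need not be close to $1$.

\begin{theorem}\label{t:range}
Let $d\ge1$, $q>1$, $\theta<1/2$ and $\cN=\{y:0<|y|_\infty\le r\}$. There is a $c>0$ such that, for all large $r$, $P_\theta(\xi_t(0)=1)\le e^{-cn}$ for all $t\ge n$.
\end{theorem}

The next result has no small parameter and no error term.

\begin{theorem}\label{t:exact}
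Let $d\ge1$ and $q\ge1$, and let $\cN$ be any neighbourhood.
\begin{itemize}
\item[(a)] For each $t$, the ratio $P_\theta(\xi_t(0)=1)/\theta$ is nondecreasing in $\theta\in(0,1/2]$ and equals $1$ at $\theta=1/2$. If $\xi_t$ converges weakly to the same law $\nu$ under $P_\theta$ and $P_{\theta'}$ for some $\theta\ne\theta'$, then $\nu$ is $\delta_\0$ or $\delta_\1$.
\item[(b)] If $\xi_0$ is contained in a finite rectangular box $Q$, then $E|\xi_t|\le|Q|$ for all $t$, and $\xi_t$ hits $\0$ almost surely.
\end{itemize}
\end{theorem}

So the complete convergence theorem with coexistence fails for every $q\ge1$.

\begin{remark}
Theorems \ref{t:main} and \ref{t:range} fall short of the full prediction. We prove that the large islands which survive an initial period never become a substantial part of the population. We do not prove that they all disappear. The following remains open.
\end{remark}

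\begin{conjecture}
If $d\ge2$, $q>1$ and $\theta<1/2$, then $\xi_t\Rightarrow\delta_\0$ under $P_\theta$.
\end{conjecture}

\subsection{Coalescing random walk}\label{s:crw}

Let $(B^y_t)$ be coalescing rate one random walks with steps uniform on $\cN$ and $B^y_0=y$. For a finite set $A$, let $\rho_A(t)$ be the probability that no two of the walks started in $A$ have met by time $t$. We use two published estimates for $d=2$. By \cite[Proposition 1.3]{CMP}, if $|A|\ge2$ then
\begin{equation}\label{e:CMP}
\rho_A(t)\sim K_A(\log t)^{-\binom{|A|}2}\quad\text{as }t\to\infty,\qquad 0<K_A<\infty .
\end{equation}
By \cite[Proposition 1.6]{CP}, if $A_1,A_2,A_3$ are disjoint, finite and nonempty, then for some $K>0$,
\begin{equation}\label{e:CP}
P\big(\text{at time $t$ the coalescence classes of $A_1\cup A_2\cup A_3$ are }A_1,A_2,A_3\big)\sim K(\log t)^{-3}.
\end{equation}
For $d\ge3$, transience implies that $\rho_A(t)$ decreases to a positive limit.

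Write $p_t$ for the transition kernel of one walk, $S_t$ for its semigroup and $\mathcal A$ for its generator. We use the standard bounds, valid for $t\ge1$ and $0\le R\le t$,
\begin{equation}\label{e:heat}
p_t(z)\le\frac C{t^{d/2}},\qquad \sum_z|p_t(z+w)-p_t(z)|\le\frac{C|w|}{\sqrt t},\qquad
P\Big(\sup_{s\le t}|B^0_s|_\infty>R\Big)\le Ce^{-cR^2/t}.
\end{equation}

\subsection{A general theorem}

A \emph{nonlinear voter model} \cite{CD} has flip rates $c(x,\xi)=a_{k(x,\xi)}$, where $a_0=0$.

\begin{definition}
The rates are \emph{conformist} if $a_1>0$ and $a_k/k$ is nondecreasing for $1\le k\le n$. Their \emph{strength} is $\vep=a_n/(na_1)-1\ge0$.
\end{definition}

Every convex sequence with $a_0=0<a_1$ is conformist, and $\vep=0$ exactly when the process is a time change of the voter model. By a linear time change we may arrange that $a_1=1/n$, and we then call the rates \emph{normalized}.

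\begin{theorem}\label{t:gen}
The conclusions of Theorem \ref{t:exact} hold for all conformist rates.

Moreover, given $d\ge2$, $\cN$ and $\theta<1/2$, there is an $\vep_0>0$ such that the following holds for all normalized conformist rates of strength $0<\vep<\vep_0$. Put $\lambda=\log(1/\vep)$. Suppose that the spins $\xi_0(x)$ are independent, and that for some integer $\ell\le\vep^{-1/3}$ the expected density of $\xi_0$ in every cube of side $\ell$ is at most $\theta$. Then
\begin{equation}\label{e:gen}
P(\xi_t(x)=1)\le\exp(-\lambda^{1/3})\qquad\text{for all $x$ and all }t\ge\lambda^5/\vep .
\end{equation}
Under $P_\theta$, \eqref{e:gen} also holds on every torus of side at least $\vep^{-1/2}\lambda^7$.
\end{theorem}

Deterministic initial states are allowed. Examples are given in Section \ref{s:ex}.

The starting point of the proof is that conformist rates can be realized by random updates, each of which is both monotone and invariant under exchange of the types. Two processes that use the same updates and start from disjoint sets then stay disjoint. This limits the growth of a sparse family of islands at all later times, however large the islands are, and needs no information about interfaces. It reduces the theorem to extinction in a single finite box (Proposition \ref{p:box}).

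The inequality for Boolean functions that we use goes back to Moore and Shannon \cite{MS}. For majority dynamics, the consequence that the minority density never exceeds its initial value is in \cite{MNT}; see also \cite{ABB}. Our drift estimate follows the method of \cite{CMP,CP}, in which one conditions on a slightly earlier time and compares with the voter model. The use of majority votes among three lineages to describe bistable dynamics is familiar from \cite{EFP}.

Section \ref{s:gates} gives the construction, the exact results and the finite box criterion. Section \ref{s:drift} estimates the drift, and Section \ref{s:mass} uses this to prove extinction in a box. Theorems \ref{t:gen} and \ref{t:main} are proved in Section \ref{s:proof}, and Theorem \ref{t:range} in Section \ref{s:range}.

\section{Self-dual gates, a finite box criterion and examples}\label{s:gates}

\subsection{Self-dual gates}

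A \emph{gate} is a $\{0,1\}$-valued function $F$ of finitely many spins that is nondecreasing and \emph{self-dual}, meaning that $F(1-\omega)=1-F(\omega)$. Composing gates, or identifying some of the variables of a gate, produces a gate. A set $A$ \emph{wins} if $F(1_A)=1$. A \emph{dictator} is a gate of the form $F(\omega)=\omega(z)$. Let $\pi_F(\theta)$ be the probability that $F=1$ when the spins are independent with mean $\theta$.

\begin{lemma}\label{l:gate}
Let $F$ be a gate.
\begin{itemize}
\item[(a)] Two disjoint sets cannot both win.
\item[(b)] If a singleton wins, then $F$ is a dictator. Every gate of at most two variables is a dictator.
\item[(c)] The ratio $\pi_F(\theta)/\theta$ is nondecreasing on $(0,1/2]$ and equals $1$ at $1/2$. If $F$ is not a dictator, then $\pi_F(\theta)<\theta$ on $(0,1/2)$.
\end{itemize}
\end{lemma}

\begin{proof}
If $A$ wins, then $A^c$ loses, and so do all its subsets. This is (a). It also shows that if $\{z\}$ wins, then the winning sets are exactly those containing $z$. With two variables the singletons are complementary, so one of them wins. This proves (b).

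For (c), write $\pi=\pi_F$ and expand $F$ in the orthonormal product basis for the Bernoulli($\theta$) measure. Russo's formula and Parseval's identity give
\begin{equation}\label{e:MS}
\theta(1-\theta)\pi'(\theta)=\sum_{A}|A|\,\widehat F(A)^2\ \ge\ \sum_{A\ne\emptyset}\widehat F(A)^2=\pi(\theta)(1-\pi(\theta)).
\end{equation}
Equality forces $F$ to be affine, and an affine gate is a dictator. Hence $\log\frac{\pi}{1-\pi}-\log\frac\theta{1-\theta}$ is nondecreasing, and is strictly increasing unless $F$ is a dictator. It vanishes at $1/2$ by self-duality. So $\pi(\theta)\le\theta$ on $(0,1/2)$, with strict inequality for non-dictators. Finally, \eqref{e:MS} and $\pi\le\theta$ give $\theta\pi'\ge\pi$.
\end{proof}

\subsection{Construction of the process and proof of Theorem \ref{t:exact}}

For $y\in\cN$ and $1\le j\le n$, define $g_{y,j}:\{0,1\}^{\bar\cN}\to\{0,1\}$ by
\[
g_{y,j}(\omega)=\begin{cases}\omega(y)&\text{if at least $j$ sites of $\cN$ disagree with }\omega(0),\\ \omega(0)&\text{otherwise.}\end{cases}
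\]

\begin{lemma}\label{l:g}
Each $g_{y,j}$ is a gate, and $g_{y,1}(\omega)=\omega(y)$. If $j\ge2$ and $\omega$ takes a constant value $\omega'$ on $\cN\setminus\{y\}$, then $g_{y,j}(\omega)$ is the majority of $\omega(0)$, $\omega(y)$ and $\omega'$.
\end{lemma}

\begin{proof}
Self-duality is clear. If $\omega(0)=\omega(y)$, the output is their common value. Raising one of these two spins either starts from the pair $(0,0)$ or ends at $(1,1)$, so it cannot lower the output. If $\omega(0)=0$ and $\omega(y)=1$, the output is $1$ when $\cN$ contains at least $j$ ones. If $\omega(0)=1$ and $\omega(y)=0$, it is $1$ when $\cN$ contains fewer than $j$ zeros. Both conditions are increasing in the remaining spins, so $g_{y,j}$ is a gate.

The formula for $g_{y,1}$ is immediate. For the last statement we may assume $\omega(0)\ne\omega(y)$. The number of disagreeing sites is then $n\ge j$ if $\omega'=\omega(y)$, and $1<j$ if $\omega'=\omega(0)$.
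\end{proof}

Given conformist rates, let $w_1=a_1$ and $w_j=a_j/j-a_{j-1}/(j-1)\ge0$ for $j\ge2$. At the times of independent Poisson processes of rate $w_j$, indexed by $(x,y,j)$, replace $\xi(x)$ by $g_{y,j}(\xi(x+\cdot))$. A site with $k$ disagreeing neighbours then flips at rate $k(w_1+\dots+w_k)=a_k$, as required. We call the gates with $j=1$ \emph{voter gates} and the others \emph{special}. For normalized rates, voter gates occur at each site at total rate $1$, and special gates at total rate $\vep$.

A \emph{dual path} runs backwards in time. When it meets a voter gate $g_{y,1}$ at its current site $z$, it jumps to $z+y$. When it meets a special gate, it may move to any point of $z+\bar\cN$. In a bounded time interval the expected number of dual paths from a given point is finite. Therefore, for $s\le t$,
\begin{equation}\label{e:rep}
\xi_t(x)=F^x_{s,t}(\xi_s),
\end{equation}
where $F^x_{s,t}$ is a random gate determined by the Poisson points in $(s,t]$. Its variables are the endpoints at time $s$ of the dual paths from $(x,t)$. The same construction works on tori. Let $\cF_t$ be generated by $\xi_0$ and the Poisson points up to time $t$, and write $\xi^A_t$ for the process started from $A$.

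\begin{proof}[Proof of Theorem \ref{t:exact} for all conformist rates]
(a) By \eqref{e:rep}, $P_\theta(\xi_t(0)=1)=E\,\pi_{F^0_{0,t}}(\theta)$, so the first claim follows from Lemma \ref{l:gate}(c). Suppose that $\theta<\theta'$ lead to the same limit $\nu$, of density $m$. If $\theta'\le1/2$, the first claim gives $m\le m\theta/\theta'$, so $m=0$. If $\theta\ge1/2$, then $m=1$ by symmetry. If $\theta<1/2<\theta'$, we get the contradiction $m\le\theta<\theta'\le m$.

(b) The translates of $Q$ by a sublattice $\Gamma$ tile $\Z^d$. By \eqref{e:rep} and Lemma \ref{l:gate}(a),
\[
\sum_{v\in\Gamma}\xi_t^{Q+v}(x)\le1 .
\]
Taking expectations and using translation invariance gives $\sum_{v\in\Gamma}P(\xi^Q_t(x-v)=1)\le1$. Summing over $x\in Q$ gives $E|\xi^Q_t|\le|Q|$. By monotonicity the same bound holds whenever $\xi_0\subset Q$.

Fatou's lemma now shows that $|\xi_t|$ has a finite lower limit along integer times, almost surely. In a state with $1\le|\xi|\le m$, the total flip rate is at most $(n+1)ma_n$, and some $1$ flips at rate at least $a_1$. So the probability of reaching $\0$ within one unit of time is bounded below in terms of $m$. L\'evy's zero-one law gives extinction.
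\end{proof}

\subsection{A finite box criterion}

\begin{proposition}\label{p:box}
There are constants $C_d,c_d>0$, depending only on $d$, with the following property. Consider conformist rates and an initial state with independent spins. Let $T>0$, $\delta>0$, and let $R\ge\max_{y\in\cN}|y|_\infty$ be an integer. Assume that
\begin{itemize}
\item[(i)] the probability that some dual path from $(0,T)$ leaves $[-R,R]^d$ before reaching time $0$ is at most $(2R)^{-d}\delta$;
\item[(ii)] for every translate $V$ of $[-2R,2R]^d$, we have $P(\xi_T^{\xi_0\cap V}\ne\0)\le\delta$.
\end{itemize}
Then $P(\xi_t(x)=1)\le C_d\,\delta^{c_d}$ for all $x$ and all $t\ge T$. If the initial spins are also identically distributed, the same bound holds on every torus of side at least $7R$.
\end{proposition}

\begin{proof}
Divide each coordinate axis, or cycle, into intervals with lengths between $R$ and $2R$. This partitions space into boxes. For such a box $Q$, let $Q^+$ be the set of sites within $\ell^\infty$ distance $R$ of $Q$. Call $Q$ \emph{good} if all dual paths from $Q\times\{T\}$ stay in $Q^+$ and $\xi_T$ vanishes on $Q$. This event is determined by the Poisson points and initial spins in $Q^+$. On a torus of side at least $7R$ it has the same probability as on $\Z^d$.

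Choose $V\supset Q^+$ as in (ii). If the dual paths stay in $Q^+$, then $\xi_T$ and $\xi_T^{\xi_0\cap V}$ agree on $Q$. So $Q$ is bad with probability at most $2\delta$. This event is independent of the joint states of all the boxes outside a set of at most $5^d$ boxes around $Q$. By the theorem of Liggett, Schonmann and Stacey \cite[Theorem 1.3]{LSS}, such a family of events is stochastically dominated by independent events of probability $p\le C\delta^{c}$, where $C$ and $c$ depend only on $d$. By enlarging $C_d$ we may assume $p\le1/2$.

Thus $\xi_T$ is stochastically dominated by a field $\zeta$ that is constant on boxes, with independent Bernoulli($p$) values. Take $\zeta$ independent of the Poisson points after time $T$. For $t\ge T$, the gate $F=F^x_{T,t}$ is independent of $\xi_T$, so $P(\xi_t(x)=1)\le P(F(\zeta)=1)$. Given $F$, the quantity $F(\zeta)$ is a gate in the box variables. Lemma \ref{l:gate}(c) gives $P(F(\zeta)=1)\le p$.
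\end{proof}

\subsection{Examples}\label{s:ex}

The four families treated in \cite{CP} are all conformist on the other side of the voter point. Write $f=k/n$.

\begin{example}[$q$-voter models]\label{x:q}
For $q>1$ the normalized rates are $a_k=k^q/n$. They are obtained by speeding up time by the factor $n^{q-1}$, and their strength is $\vep=n^{q-1}-1$.
\end{example}

\begin{example}[Lotka--Volterra models]
The symmetric model of \cite{NP} has $a_k=f+(\alpha-1)f^2$. It is conformist for $\alpha>1$.
\end{example}

\begin{example}[Affine and geometric voter models]
The rates $\alpha f+(1-\alpha)1\{k\ge1\}$ are conformist for $1<\alpha<n/(n-1)$. The rates $(\alpha^k-1)/(\alpha^n-1)$ are conformist for $\alpha>1$.
\end{example}

In each case the strength is positive and tends to $0$ as the parameter decreases to $1$, so all of Theorem \ref{t:gen} applies.

\section{Controlling the drift}\label{s:drift}

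In Sections \ref{s:drift}--\ref{s:proof} we take $d\ge2$ and normalized conformist rates of small strength $\vep>0$. Set
\begin{equation}\label{e:scales}
\lambda=\log(1/\vep),\qquad \tau=\vep^{-1}\lambda^{-6},\qquad T=\vep^{-1}\lambda^5,\qquad R=\lceil\vep^{-1/2}\lambda^6\rceil .
\end{equation}
The constants $c,C$ depend only on $\cN$. Terms $o(1)$ tend to $0$ as $\vep\to0$, uniformly over the rates, states, sites and times concerned.

\begin{lemma}\label{l:paths}
For small $\vep$ and $t\le T$, the expected number of dual paths from $(0,t)$ to time $0$ that leave $[-R,R]^d$ is at most $e^{-\lambda^6}$.
\end{lemma}

\begin{proof}
A special gate splits a path into $n+1$ paths. By the many-to-one formula, the expectation equals $e^{n\vep t}$ times the probability that a single walk leaves the cube by time $t$. This walk makes steps uniform on $\cN$ at rate $1+n\vep$. By \eqref{e:heat}, the expectation is at most $Ce^{n\lambda^5-c\lambda^7}$.
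\end{proof}

\subsection{The effective rate of majority votes}

Let $g$ be a random special gate, equal to $g_{y,j}$ with probability $w_j/\vep$ and independent of the coalescing walks. Define the random gate
\[
G(\omega)=g\big((\omega(B^y_\tau))_{y\in\bar\cN}\big).
\]
Its variables are the spins on the set $W=\{B^y_\tau:y\in\bar\cN\}$. Let $\cD$ be the event that $G$ is a dictator, and put
\[
\gamma=\vep P(\cD^c).
\]
Let $\cC$ be the event that two of the walks from $\bar\cN$ coalesce during $(\tau,3\tau]$.

\begin{lemma}\label{l:gamma}
For small $\vep$ we have $c\vep\lambda^{-3}\le\gamma\le\vep$. Moreover $\vep P(\cD^c\cap\cC)=o(\gamma)$.
\end{lemma}

\begin{proof}
Let $\kappa=\lambda^{-3}$ if $d=2$ and $\kappa=1$ if $d\ge3$, and note that $\log\tau\sim\lambda$. By Lemma \ref{l:g}, if $g=g_{y,j}$, then $G$ is not a dictator when the coalescence classes at time $\tau$ are $\{0\}$, $\{y\}$, $\cN\setminus\{y\}$, or any refinement of these. So $P(\cD^c)\ge c\kappa$, by \eqref{e:CP} if $d=2$ and by transience if $d\ge3$.

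On $\cD^c$ we have $|W|\ge3$, by Lemma \ref{l:gate}(b). On $\cD^c\cap\cC$ there are therefore three walks that are distinct at time $\tau$ but not at time $3\tau$. Hence
\[
P(\cD^c\cap\cC)\le\sum_{A\subset\bar\cN,\ |A|=3}\big(\rho_A(\tau)-\rho_A(3\tau)\big)=o(\kappa).
\]
The last step uses \eqref{e:CMP} if $d=2$, and the convergence of $\rho_A(t)$ if $d\ge3$.
\end{proof}

Let $h(u)$ be the maximum of $\pi_F(u)$ over the gates $F$ of $n+1$ variables that are not dictators. There are finitely many of these. So $h$ is continuous and nondecreasing, and by Lemma \ref{l:gate}(c),
\begin{equation}\label{e:h}
h(u)<u\qquad\text{for }0<u<1/2 .
\end{equation}

\subsection{The conditional drift}

Put $b(x,\xi)=\vep\big(Eg(\xi(x+\cdot))-\xi(x)\big)$, where the expectation is over $g$. The processes
\begin{equation}\label{e:mart}
M_t(x)=\xi_t(x)-\xi_0(x)-\int_0^t\big(\mathcal A\xi_s(x)+b(x,\xi_s)\big)\,ds,\qquad x\in\Z^d,
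\end{equation}
are martingales with no common jumps, and $\langle M(x)\rangle_t=\int_0^tc(x,\xi_s)\,ds$. We will bound
\[
H(x,\xi)=b(x,\xi)+\gamma\xi(x)=\vep\,Eg(\xi(x+\cdot))-(\vep-\gamma)\xi(x).
\]
Note that $|H|\le\vep$.

\begin{proposition}\label{p:drift}
For $2\tau\le s\le3\tau$ there is a summable kernel $\Lambda_s$ on $\Z^d$ satisfying
\begin{equation}\label{e:Lambda}
\sum_z\Lambda_s(z)=0,\qquad\sum_z|z|\,|\Lambda_s(z)|\le C\vep\sqrt\tau,
\end{equation}
such that the following holds. For every finite initial state $\xi$,
\[
E_\xi H(x,\xi_s)\le\sum_z\Lambda_s(z)\xi(x+z)+\gamma\,e_s(x,\xi),
\]
where, with $u=\|S_\tau\xi\|_\infty$,
\begin{equation}\label{e:rem}
0\le e_s(x,\xi)\le h(u)+o(1),\qquad\sum_xe_s(x,\xi)\le\big((n+1)^2u+o(1)\big)|\xi| .
\end{equation}
\end{proposition}

\begin{proof}
\emph{Comparison with the voter model.} Let $\xi^\VM$ start from $\xi$ and use only the voter gates. Consider the dual paths from $(x+\bar\cN)\times\{s\}$. Let $I_x$ be the set of their endpoints at time $0$, and $J_x$ the number of special gates they meet. Then $|I_x|\le n+1+nJ_x$ and
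\[
EJ_x\le\vep\int_0^s(n+1)e^{n\vep r}\,dr\le C\vep\tau .
\]
The states $\xi_s$ and $\xi^\VM_s$ agree on $x+\bar\cN$ if $J_x=0$. They both vanish there if $I_x\cap\xi=\emptyset$. Hence
\[
E_\xi H(x,\xi_s)\le E_\xi H(x,\xi^\VM_s)+2\vep P(J_x\ge1,\ I_x\cap\xi\ne\emptyset).
\]
The last term is at most $C\vep^2\tau$. By translation invariance, its sum over $x$ is at most
\[
2\vep|\xi|\,E\big[|I_0|;J_0\ge1\big]\le C\vep^2\tau|\xi| .
\]
Since $\vep^2\tau=\vep\lambda^{-6}=o(\gamma)$, this term contributes only to the $o(1)$ terms in \eqref{e:rem}.

By voter model duality over the last $\tau$ units of time,
\[
E_\xi H(x,\xi^\VM_s)=\vep\,E\big[G(\xi^\VM_{s-\tau}(x+\cdot))\big]-(\vep-\gamma)S_s\xi(x),
\]
where $G$ is independent of $\xi^\VM_{s-\tau}$. We split the expectation according to whether $\cD$ occurs.

\emph{Dictators.} On $\cD$ write $G(\omega)=\omega(Z)$, where $Z\in W$. Define $\Lambda_s$ by
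\[
\sum_z\Lambda_s(z)\xi(x+z)=\vep\,E\big[S_{s-\tau}\xi(x+Z);\cD\big]-(\vep-\gamma)S_s\xi(x).
\]
Its total mass is $\vep P(\cD)-(\vep-\gamma)=0$. The moment bound in \eqref{e:Lambda} holds because $|Z|\le\max_y|B^y_\tau|$ and $s\le3\tau$.

\emph{Other gates.} It remains to bound $\vep E[G(\xi^\VM_{s-\tau}(x+\cdot));\cD^c]$. The inputs of $G$ are found by running coalescing walks from $x+W$ for a further time $s-\tau$ and reading $\xi$ at their endpoints. Couple these with independent walks until the first coalescence. Since $G(\0)=0$, passing to the independent walks costs at most
\[
\vep P\big(\cD^c\cap\cC\cap\{x+B^y_s\in\xi\text{ for some }y\in\bar\cN\}\big).
\]
By Lemma \ref{l:gamma} this is $o(\gamma)$, and its sum over $x$ is at most $(n+1)|\xi|\,o(\gamma)$.

With independent walks, given $G$ and $W$, the inputs are independent with means $S_{s-\tau}\xi(x+z)$, $z\in W$. These means are at most $u$, because $s-\tau\ge\tau$. On $\cD^c$ the conditional probability that $G=1$ is therefore at most $h(u)$. By Lemma \ref{l:gate}(b), $G=1$ requires two inputs equal to $1$. So this probability is also at most
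\[
\sum_{z\ne z'\in W}S_{s-\tau}\xi(x+z)\,S_{s-\tau}\xi(x+z'),
\]
whose sum over $x$ is at most $(n+1)^2u|\xi|$. Since $\vep P(\cD^c)=\gamma$, both bounds in \eqref{e:rem} follow.
\end{proof}

\section{Local density and total mass bounds}\label{s:mass}

This section proves the following extinction estimate.

\begin{proposition}\label{p:key}
Fix $0<\theta<1/2$. For small $\vep$, every deterministic $\xi_0\subset[-2R,2R]^d$ with $\|S_\tau\xi_0\|_\infty\le\theta$ satisfies
\[
P(\xi_T\neq\0)\le\exp(-\lambda^{2/5}).
\]
\end{proposition}

Fix such a $\xi_0$, and write
\[
u_k=\|S_\tau\xi_{k\tau}\|_\infty,\qquad i(s)=\lfloor s/\tau\rfloor-2 .
\]
Thus $2\tau\le s-i(s)\tau<3\tau$. We first show that the maximal local density $u_k$ becomes small, and then that the total mass decays exponentially.

\subsection{The martingale term}

For $x\in\Z^d$ and $0\le s\le t\le T$, let
\[
\phi_s(z)=e^{-\gamma(t-s)}p_{\tau+t-s}(z-x).
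\]
Then $\partial_s\phi_s=\gamma\phi_s-\mathcal A\phi_s$. Integration by parts in \eqref{e:mart} gives
\begin{equation}\label{e:duhamel}
S_\tau\xi_t(x)=e^{-\gamma t}S_{\tau+t}\xi_0(x)+\int_0^t\sum_z\phi_s(z)H(z,\xi_s)\,ds+M^\phi_t,
\end{equation}
where $M^\phi_r=\sum_z\int_0^r\phi_s(z)\,dM_s(z)$ for $r\le t$.

\begin{lemma}\label{l:mart}
Fix $\eta>0$. For small $\vep$, $P(M^\phi_t>\eta)\le\exp(-\lambda^{0.45})$ for all $x$ and all $t\le T$.
\end{lemma}

\begin{proof}
We claim that, with $v=C\lambda^{-1}\log\lambda$,
\begin{equation}\label{e:bmo}
E\big[\langle M^\phi\rangle_t-\langle M^\phi\rangle_r\,\big|\,\cF_r\big]\le v\qquad\text{for all }r\le t .
\end{equation}
We have $d\langle M^\phi\rangle_s=\sum_z\phi_s(z)^2c(z,\xi_s)\,ds$, the flip rates are at most $2$, and $\sum_z\phi_s(z)^2\le C(\tau+t-s)^{-d/2}$. If $d\ge3$, then $\langle M^\phi\rangle_t\le C\tau^{-1/2}$, which gives \eqref{e:bmo}.

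Let $d=2$. Two neighbouring sites agree at time $s$ if their voter lineages coalesce within time $\sqrt\tau$ without meeting a special gate. By \eqref{e:CMP} with $|A|=2$, for $s\ge r+\sqrt\tau$,
\[
E[c(z,\xi_s)\mid\cF_r]\le C/\log\tau+C\vep\sqrt\tau\le C/\lambda .
\]
So the left side of \eqref{e:bmo} is at most $C\tau^{-1/2}+C\lambda^{-1}\log(1+T/\tau)$. Since $T/\tau=\lambda^{11}$, the claim follows.

Write $\langle M^\phi\rangle_t^m$ as $m!$ times an integral over ordered times, and apply \eqref{e:bmo} successively. This gives $E\langle M^\phi\rangle_t^m\le m!\,v^m$, so that $E\exp(\langle M^\phi\rangle_t/(2v))\le2$.

A martingale $M$ with jumps bounded by $K$ satisfies
\[
P(M_t\ge\eta,\ \langle M\rangle_t\le w)\le\exp\big(-\eta^2/(2(w+K\eta))\big);
\]
see \cite[Lemma 2.1]{vdG}. For $M^\phi$ we may take $K=C/\tau$. With $w=\sqrt v$ we obtain
\[
P(M^\phi_t>\eta)\le2\exp\Big(-\frac1{2\sqrt v}\Big)+\exp\Big(-\frac{\eta^2}{2(\sqrt v+C\eta/\tau)}\Big).
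\]
As $v^{-1/2}=c\sqrt{\lambda/\log\lambda}$, this proves the lemma.
\end{proof}

\subsection{The local density}

\begin{lemma}\label{l:density}
Fix $\eta>0$. For small $\vep$, with probability at least $1-\frac12\exp(-\lambda^{2/5})$,
\begin{equation}\label{e:density}
u_k\le e^{-\gamma k\tau}\theta+\int_{2\tau}^{(k\vee2)\tau}\gamma e^{-\gamma(k\tau-s)}h(u_{i(s)})\,ds+\eta
\qquad\text{for all }1\le k\le T/\tau .
\end{equation}
\end{lemma}

\begin{proof}
Fix $x$ and $k$, and use \eqref{e:duhamel} with $t=k\tau$. The first term is at most $e^{-\gamma t}\theta$. The part of the integral with $s\le2\tau$ is at most $2\vep\tau=o(1)$. For $0\le i\le k-3$, let $Y_i$ be the part with $(i+2)\tau\le s<(i+3)\tau$.

The variable $Y_i$ is $\cF_{(i+3)\tau}$-measurable and $|Y_i|\le\vep\tau$. Along each residue class modulo $3$, the variables $Y_i-E[Y_i\mid\cF_{i\tau}]$ are therefore martingale differences. Since $k(\vep\tau)^2\le\vep^2\tau T=1/\lambda$, Azuma's inequality gives
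\[
P\Big(\sum_i\big(Y_i-E[Y_i\mid\cF_{i\tau}]\big)>\eta/4\Big)\le3e^{-c\eta^2\lambda}.
\]

To bound $E[Y_i\mid\cF_{i\tau}]$, apply the Markov property at time $i\tau$ and Proposition \ref{p:drift}. By \eqref{e:Lambda} and \eqref{e:heat}, for any state $\xi$ and any $s'\in[2\tau,3\tau]$,
\[
\Big|\sum_z\phi_s(z)\sum_w\Lambda_{s'}(w)\xi(z+w)\Big|
\le\sum_w|\Lambda_{s'}(w)|\,\|\phi_s(\cdot-w)-\phi_s\|_1\le\frac{C\vep\sqrt\tau}{\sqrt{\tau+t-s}} .
\]
The integral of this over $s\le t$ is at most $C\vep\sqrt{\tau T}=C\lambda^{-1/2}$. By the first bound in \eqref{e:rem}, the remaining terms contribute at most the integral in \eqref{e:density}, plus $o(1)$.

Combine these estimates with Lemma \ref{l:mart}, applied with $\eta/4$. Outside an event of probability $2\exp(-\lambda^{0.45})$, the value $S_\tau\xi_{k\tau}(x)$ is at most the right side of \eqref{e:density} with $3\eta/4$ in place of $\eta$.

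Apply this for all $k\le\lambda^{11}$ and all $x$ in a grid of spacing $\lfloor\sqrt\tau/\lambda\rfloor$ in $[-4R,4R]^d$. The grid has $O(\lambda^{10d})$ points, so the total failure probability is $o(\exp(-\lambda^{2/5}))$. By \eqref{e:heat}, the bound extends from the grid to all of $[-4R,4R]^d$ with an extra error $C/\lambda$.

Finally we treat the sites outside $[-4R,4R]^d$. By Lemma \ref{l:paths} and translation invariance, the expected number of $1$'s outside $[-3R,3R]^d$ at any given time $k\tau\le T$ is at most $|\xi_0|e^{-\lambda^6}$. So, with probability at least $1-e^{-\lambda^5}$, there are none at any of these times. In that case $S_\tau\xi_{k\tau}(x)\le P(|B^0_\tau|_\infty>R)\le\eta$ for all $x\notin[-4R,4R]^d$.
\end{proof}

\subsection{Proof of Proposition \ref{p:key}}

Choose $\theta_1\in(\theta,1/2)$ and set
\[
u_*=\theta\wedge\frac1{8(n+1)^2},\qquad\Delta=\min_{u_*\le u\le\theta_1}(u-h(u)),\qquad\eta=(\theta_1-\theta)\wedge\frac\Delta4 .
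\]
By \eqref{e:h}, $\Delta>0$. By Lemma \ref{l:gamma}, $\gamma T\ge c\lambda^2$ and $\gamma\tau\le\lambda^{-6}$.

\emph{The density becomes small.} Suppose that \eqref{e:density} holds. The weights multiplying $\theta$ and $h$ there sum to at most $1$. By induction on $k$,
\[
u_k\le(\theta\vee h(\theta_1))+\eta\le\theta_1\qquad\text{for all }k\le T/\tau .
\]
Next suppose that $u_k\le u$ whenever $t_0\le k\tau\le T$, for some $u\in[u_*,\theta_1]$ and $t_0\ge0$. Let $t_1=t_0+3\tau+\gamma^{-1}\log(4/\Delta)$. If $k\tau\ge t_1$, then the first term of \eqref{e:density} and the part of the integral with $s<t_0+3\tau$ together contribute at most $\Delta/4$. Therefore
\[
u_k\le\Delta/4+h(u)+\eta\le u-\Delta/2\qquad\text{whenever }t_1\le k\tau\le T .
\]
Since $t_1-t_0=o(T)$, a bounded number of repetitions gives $u_k\le u_*$ for all $k_0\le k\le T/\tau$, where $k_0=\lceil T/(3\tau)\rceil$.

Let $\cG_i$ be the event that $u_k\le u_*$ for $k_0\le k\le i$; it is the whole space if $i<k_0$. These events decrease in $i$, and $\cG_i\in\cF_{i\tau}$. Lemma \ref{l:density} and the above show that
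\begin{equation}\label{e:G}
P(\cG_{i(T)}^c)\le\tfrac12\exp(-\lambda^{2/5}).
\end{equation}

\emph{The mass decays.} For $s\ge k_0\tau$ put $m(s)=E[\,|\xi_s|;\cG_{i(s)}]$. At multiples of $\tau$ this function can only jump down. Sum \eqref{e:mart} over $x$, and use $\sum_x\mathcal A\xi(x)=0$. On an interval where $i(s)=i\ge k_0$, this gives
\[
m'(s)=-\gamma m(s)+E\Big[\sum_xH(x,\xi_s);\cG_i\Big].
\]
Condition on $\cF_{i\tau}$ and apply Proposition \ref{p:drift}. The terms involving $\Lambda$ sum to zero. The second bound in \eqref{e:rem} and the choice of $u_*$ then give
\begin{equation}\label{e:delay}
m'(s)\le-\gamma m(s)+\frac\gamma4E\big[|\xi_{i\tau}|;\cG_i\big]\le-\gamma m(s)+\frac\gamma4\,m(i\tau).
\end{equation}

Let $\bar m(s)=(4R+1)^d\exp\{-\gamma(s-(k_0+2)\tau)/2\}$. By Theorem \ref{t:exact}(b), $m\le\bar m$ on $[k_0\tau,(k_0+2)\tau]$. Suppose that $m\le\bar m$ up to time $(i+2)\tau$. On the next interval we have $m(i\tau)\le\bar m(i\tau)\le2\bar m(s)$, so \eqref{e:delay} yields $(m-\bar m)'\le-\gamma(m-\bar m)$. By induction, $m\le\bar m$ on $[k_0\tau,T]$. Hence
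\[
P(\xi_T\ne\0,\ \cG_{i(T)})\le m(T)\le(4R+1)^de^{-\gamma T/4}\le e^{-c\lambda^2}.
\]
Together with \eqref{e:G}, this proves the proposition. \qed

\section{Proofs of Theorems \ref{t:gen} and \ref{t:main}}\label{s:proof}

\begin{proof}[Proof of Theorem \ref{t:gen}]
The first assertion was proved in Section \ref{s:gates}. For the rest, we apply Proposition \ref{p:box} with $R$ and $T$ as in \eqref{e:scales} and $\delta=2\exp(-\lambda^{2/5})$. Hypothesis (i) follows from Lemma \ref{l:paths}.

For (ii), fix $\theta'\in(\theta,1/2)$ and a cube $V$. Replacing $E\xi_0$ by its moving average over cubes of side $\ell$, and using \eqref{e:heat}, gives
\[
E\,S_\tau\xi_0(x)\le\theta+C\ell/\sqrt\tau=\theta+o(1).
\]
Since $\sum_zp_\tau(z)^2\le C/\tau$, Hoeffding's inequality shows that $S_\tau\xi_0(x)>\theta'$ has probability at most $\exp(-c(\theta'-\theta)^2\tau)$. Take a union bound over the $O(R^d)$ sites within distance $R$ of $V$. At all other sites, $S_\tau(\xi_01_V)\le P(|B^0_\tau|_\infty>R)=o(1)$. So $\|S_\tau(\xi_01_V)\|_\infty\le\theta'$ except with probability at most $\delta/2$. Proposition \ref{p:key}, with $\theta'$ in place of $\theta$, now gives (ii).

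For small $\vep$ we have $C_d\delta^{c_d}\le\exp(-\lambda^{1/3})$ and $7R\le\vep^{-1/2}\lambda^7$. This completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
By Example \ref{x:q}, as $q\downarrow1$ we have $\vep\sim(q-1)\log n$ and $\lambda\sim\log(1/(q-1))$, and the time change factor tends to $1$. So (a) follows from \eqref{e:gen}.

On a torus the process is a finite Markov chain that can reach $\0$ from every nonconstant state. It is therefore absorbed at $\0$ or at $\1$. The probability of absorption at $\1$ is $\lim_{t\to\infty}P_\theta(\xi_t(0)=1)$, so (b) follows from the last assertion of Theorem \ref{t:gen}.
\end{proof}

\section{Proof of Theorem \ref{t:range}}\label{s:range}

We may assume $\theta>0$. We use the original time scale, on which gates occur at each site at total rate $1$. Constants may now depend on $d$, $q$ and $\theta$, but not on $r$. Put $T=n$, $K=8(n+1)T$ and $R=Kr$. We check the hypotheses of Proposition \ref{p:box} with $\delta=e^{-cn}$.

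A dual path that moves further than $R$ meets at least $K$ gates. The expected number of chains of $K$ successive gates from a given site within time $T$ is at most $((n+1)T)^K/K!\le e^{-K}$. This gives (i). The same count forwards in time shows that a process started inside $[-2R,2R]^d$ stays inside $[-3R,3R]^d$ up to time $T$, except with probability $e^{-cn}$.

For (ii) we compare with independent spins. Choose $0<u_*<\theta$ such that $u_*^{q-1}-(1-u_*)^q\le-1/2$. Consider the equation
\[
v'=(v+\eta)^q(1-v)-(1-v-\eta)^qv,\qquad v(0)=\theta .
\]
When $\eta=0$, the right side is negative on $(0,1/2)$. Fix $0<\eta\le u_*/2$ so small that it is still negative on $[u_*/2,\theta]$. Then $0\le v\le\theta$, and $u(t)=v(t)+\eta$ is at most $u_*$ after some fixed time $t_0$.

Let $\zeta_t$ consist of independent spins that start from the Bernoulli($\theta$) measure, flip up at rate $u(t)^q$, and flip down at rate $(1-u(t))^q$. Its density is $v(t)$. Start $\xi_t$ from the restriction of $\zeta_0$ to $[-2R,2R]^d$. Write $f_1(x,\xi)$ for the fraction of $1$'s in $x+\cN$. Let $\sigma$ be the first time that either $\xi_t\not\subset[-3R,3R]^d$, or $f_1(x,\zeta_t)>u(t)$ for some $x\in[-4R,4R]^d$.

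Before $\sigma$, the inequality $\xi_t\le\zeta_t$ implies $f_1(x,\xi_t)\le u(t)$ for all $x$. The up rates of $\xi$ are then at most those of $\zeta$, and its down rates are at least those of $\zeta$. So the basic coupling preserves $\xi_t\le\zeta_t$ until time $\sigma$.

Divide $[0,T]$ into intervals of length at most $\eta/4$. Over one such interval $v$ changes by at most $\eta/4$, and each spin of $\zeta$ flips with probability at most $\eta/4$. Fix $x$ and an interval. By Hoeffding's inequality, outside an event of probability $e^{-cn}$, the fraction $f_1(x,\zeta)$ exceeds $v$ by at most $\eta/4$ at the start of the interval, and at most $\eta n/2$ of the neighbours of $x$ flip during it. Then $f_1(x,\zeta_t)\le u(t)$ throughout the interval. The number of sites and intervals is polynomial in $n$, so $P(\sigma\le T)\le e^{-cn}$.

For $t_0\le t<\sigma$, the drift of $|\xi_t|$ is at most
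\[
\sum_xf_1(x,\xi_t)^q-(1-u_*)^q|\xi_t|\le\big(u_*^{q-1}-(1-u_*)^q\big)|\xi_t|\le-\tfrac12|\xi_t| .
\]
By Theorem \ref{t:exact}(b), $E|\xi_{t_0}|\le(4R+1)^d$. Therefore
\[
P(\xi_T\ne\0)\le P(\sigma\le T)+(4R+1)^de^{-(T-t_0)/2}\le e^{-cn}.
\]
This is (ii), and Proposition \ref{p:box} completes the proof. \qed

\end{document}
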